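# Specifications with and without conditional equations in the presence of hidden functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare finite equational and finite conditional specifications of data types, allowing hidden functions but no hidden sorts. Under initial semantics, conditional equations are strictly more expressive. We construct a monoid that is specified by finitely many equations and one cancellation law, and has no finite equational specification, whatever hidden functions are added. Under final semantics, conditional equations add nothing: every nontrivial cosemicomputable data type has a finite equational specification.

## 1 Introduction

### 1.1 Summary

This paper concerns the role of conditional axioms in algebraic specification. A data type, that is, an algebra generated by its constants, is specified in three steps:

1. Add finitely many *hidden* operations on the given carriers.
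2. Write finitely many axioms for the visible and hidden operations.
3. Select a model of the axioms by a universal property, as the *initial* or the *final* one.

The axioms may be equations, or more generally conditional equations (quasi-identities). Bergstra and Tucker's classification of these methods [BT83; BT87] leaves two comparisons open.

- Does every data type with a finite conditional initial specification have a finite equational one?
- Does every data type with a finite conditional final specification have a finite equational one? By [BT83], these are the cosemicomputable data types.

We answer the first question negatively and the second positively.

#### 1.1.1 Initial semantics

Some infinite semicomputable algebras are so collapsed that no algorithm lists infinitely many distinct elements of them. The known algebras without equational specifications are of this kind. Specifying one by conditional equations meets an obvious difficulty. The axioms must simulate a computation inside the algebra, but any computable supply of tapes contains tapes that the algebra identifies.

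Our solution is to run the computation on *all* tapes of a given length. Some of these tapes collapse, but at least one survives. The results are collected by the cancellation law

$$b_0\,x=b_1\,x\ \Longrightarrow\ x=\bot, \tag{1}$$

where $b_0,b_1$ are generators of a monoid with zero $\bot$. Applied repeatedly, this law says that a word vanishes if all its long enough extensions do.

We attach in this way a monoid to every computably enumerable set of forbidden words. Law (1) is the only conditional axiom in its specification, and we determine exactly when equations alone suffice (Theorem 10). For a suitable set of forbidden words they do not (Corollary 12).

#### 1.1.2 Final semantics

In a cosemicomputable algebra it is inequality that can be enumerated. This is enough to build a copy of the natural numbers inside any infinite carrier, together with tests that separate elements. Equations can then turn every false identification into $0=1$ (Theorem 15).

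### 1.2 Synopsis

Section 2 fixes the notions of specification. Section 3 explains how to program inside an algebra that has a counter. Section 4 states the results on initial semantics, which are proved in Section 5. Sections 6 and 7 do the same for final semantics.

### 1.3 Related work

#### 1.3.1 Initial semantics

Bergstra and Tucker proved that computable data types have finite equational specifications with hidden functions, and that hidden sorts extend this to semicomputable ones [BT82; BT87]. They and, independently, Goncharov asked whether hidden functions suffice in the semicomputable case.

For equations, counterexamples were given by Kasymov [Kas87] and Khoussainov [Kho98]. Hirschfeldt and Khoussainov [HK12] found one among semigroups, and Khoussainov and Miasnikov [KM14] among groups and associative algebras. These proofs pass to finite quotients, which preserve equations but need not preserve conditional equations. To our knowledge, no algebra was known to have a conditional specification and no equational one.

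Our monoids are close to the semigroup of [HK12]. The argument excluding equational specifications in Section 5.3 is the one used in the works above, and goes back to McKinsey [McK43] and Mal'cev [Mal65]. Example 11 combines Post's simple set [Pos44] with a sparse-forbidding lemma of the kind proved by Miller [Mil12]. The new ingredient is the conditional specification of Sections 5.1 and 5.2.

#### 1.3.2 Final semantics

Final algebra semantics was introduced by Wand [Wan79]. Bergstra and Tucker obtained conditional specifications for cosemicomputable data types [BT83], and equational ones for computable data types [BT82].

The closest result to Theorem 15 is due to Moss, Meseguer and Goguen [MMG92]. They obtain equational specifications when the algebra has *visible* sorts with nontrivial computable behaviour, finality being taken relative to those sorts. Theorem 15 uses Bergstra and Tucker's notion of finality and needs no computable sort. In particular, it covers single-sorted algebras with undecidable equality.

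The colouring argument of Section 7.1 is a standard technique for numberings with enumerable inequality (see [Mal65; BT83; Kas96]). We include its proof.

## 2 Specifications

In this section, we recall the definitions and the one external theorem that we use. We write *c.e.* for computably enumerable.

**Definition 1.** A **signature** has finitely many sorts and operation symbols, and a closed term of each sort. An algebra is **minimal** if each element is the value of a closed term, and **trivial** if each carrier is a singleton. An **expansion** adds finitely many operations and leaves the sorts and carriers unchanged.

For a minimal algebra $A$, we write $t\equiv_A t'$ when the closed terms $t,t'$ have the same value. We call $A$ **computable** if $\equiv_A$ is decidable, **semicomputable** if $\equiv_A$ is c.e., and **cosemicomputable** if its complement is c.e.

A *conditional equation* has the form $s_1=t_1\wedge\dots\wedge s_k=t_k\Rightarrow s=t$. Equations are the case $k=0$. For a finite set $E$ of conditional equations, let $\equiv_E$ be the least congruence on closed terms that is closed under all closed instances of $E$. It is c.e., and the quotient by it is the initial model of $E$.

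**Definition 2.** Let $A$ be a minimal algebra. Let $E$ be a finite set of conditional equations true in an expansion $A'$ of $A$.

- $E$ is an **initial specification** of $A$ if $\equiv_E$ and $\equiv_{A'}$ coincide.
- $E$ is a **final specification** of $A$ if $A$ is nontrivial and ${\equiv_B}\subseteq{\equiv_{A'}}$ for every nontrivial minimal model $B$ of $E$.

The second condition says that $A'$ is final among the nontrivial minimal models. A specification is **equational** if it consists of equations.

**Example 3** (Finite algebras). Let $A$ be finite and minimal, and choose a closed term $t_a$ for each element $a$. The *tables*
$$f(t_{a_1},\dots,t_{a_k})=t_{f(a_1,\dots,a_k)}$$
form an equational initial specification.

Suppose that some sort $o$ has distinct elements $u,v$. For each sort $s$, add an operation $\mathsf{eq}_s(x,y)$ with value $u$ if $x=y$ and $v$ otherwise. Add also $\mathsf{if}_s(x,y,z)$, with $x$ of sort $o$, whose value is $y$ if $x=u$ and $z$ otherwise. A congruence that identifies two distinct elements then identifies $u$ with $v$, and so is total. Hence the tables of this expansion form an equational final specification.

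**Theorem 4** (Bergstra and Tucker [BT82; BT87]). *Every computable minimal algebra has an equational initial specification.*

We also record the easy half of the characterisation in [BT83].

**Proposition 5.** *An algebra with a final specification is cosemicomputable.*

*Proof.* Let $E$ and $A'$ be as in Definition 2, and let $B$ be the initial model of $E\cup\{t=t'\}$. If $t\equiv_{A'}t'$, then $B$ maps onto $A'$ and is nontrivial. Otherwise $B$ is trivial, by finality.

Choose a closed term $c_s$ of each sort. The algebra $B$ is trivial exactly when the finitely many equations $f(c_{s_1},\dots,c_{s_k})=c_s$ hold in it, where $f$ ranges over all symbols, constants included. This condition is c.e. in $(t,t')$. ∎

## 3 Algebras with a counter

In this section, we show that a computable map onto $\mathbb N$ allows equations to give a numerical name to every closed term.

Fix a minimal $\Sigma$-algebra $A$. For each sort $s$, list the closed terms of sort $s$ effectively, and let $\nu_s(n)$ be the value of the $n$-th one. For each $f\in\Sigma$ there is a total computable function $\hat f$ with
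$$f(\nu_{s_1}(n_1),\dots,\nu_{s_k}(n_k))=\nu_s(\hat f(n_1,\dots,n_k)).$$

**Definition 6.** A **counter** of $A$ is a surjection $N:A_o\to\mathbb N$, for some sort $o$, such that $\kappa:=N\circ\nu_o$ is computable.

Given a counter, let $\iota(k)$ be the least $n$ with $\kappa(n)=k$, and put $[k]:=\nu_o(\iota(k))$. Thus $N[k]=k$. The **lift** of a function $g:\mathbb N^k\to\mathbb N$ is the operation
$$(x_1,\dots,x_k)\mapsto[g(Nx_1,\dots,Nx_k)]$$
on $A_o$, which we also denote by $g$. We write $\rho$, $0$ and $S$ for the lifts of the identity, zero and the successor. The term $\bar n:=S^n(0)$ is a **numeral**.

Finally, define $\mathsf{val}_s(x):=\nu_s(Nx)$ for $x\in A_o$. The term $\mathsf{val}_s(\bar n)$ has value $\nu_s(n)$.

**Lemma 7.** *Suppose that $A$ has a counter, and let $G$ be a finite set of total computable functions. There is an expansion $A_0$ of $A$ containing $\rho$, $0$, $S$, the $\mathsf{val}_s$ and the lifts of $G$, and a finite set $E_0$ of equations true in $A_0$, with the following properties.*

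*Let $E\supseteq E_0$ be a finite set of equations, possibly in a larger signature. Call a closed term $t$ of sort $s$ **named** if $t\equiv_E\mathsf{val}_s(\bar n)$ for some $n$. Then:*

1. *$g(\bar n_1,\dots,\bar n_k)\equiv_E\overline{g(n_1,\dots,n_k)}$ for $g\in G$.*
2. *Numerals are named. If $t$ is a named term of sort $o$, then $\rho(t)$ is $\equiv_E$-equivalent to a numeral.*
3. *Applying an operation of $A_0$ to named terms gives a named term.*

*Proof.* Equip $\mathbb N$ with zero, the successor, the identity, $\iota$, $\kappa$, the functions $\hat f$ and the members of $G$. This algebra is minimal and computable. By Theorem 4, it has an expansion $\mathbf N$, of signature $\Delta$, which is the initial model of a finite set $E_\Delta$ of equations.

Let $A_0$ be $A$ with the $\mathsf{val}_s$ and the lifts of all operations of $\mathbf N$. Let $E_0$ consist of the equations of $E_\Delta$, with each variable $x$ replaced by $\rho(x)$, together with

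$$\rho(g(x_1,\dots,x_k))=g(x_1,\dots,x_k)=g(\rho x_1,\dots,\rho x_k)\qquad(g\in\Delta), \tag{2}$$

$$f(\mathsf{val}_{s_1}x_1,\dots,\mathsf{val}_{s_k}x_k)=\mathsf{val}_s(\hat f(x_1,\dots,x_k))\qquad(f\in\Sigma), \tag{3}$$

$$\rho(\mathsf{val}_o x)=\kappa(x),\qquad \mathsf{val}_o(\iota x)=\rho(x),\qquad \mathsf{val}_s(x)=\mathsf{val}_s(\rho x). \tag{4}$$

The modified equations of $E_\Delta$ hold in $A_0$ because $k\mapsto[k]$ is an isomorphism from $\mathbf N$ onto the image of $\rho$. Equations (2) to (4) follow from the definitions and $N[k]=k$.

By (2), every closed $\Delta$-term $t$ satisfies $\rho(t)\equiv_E t$. Hence all instances of $E_\Delta$ by closed $\Delta$-terms are derivable, and closed $\Delta$-terms with the same value in $\mathbf N$ are $\equiv_E$-equivalent. This proves item 1, for every $g\in\Delta$.

Item 2 now follows from (4):
$$\bar n\equiv_E\rho(\bar n)\equiv_E\mathsf{val}_o\big(\overline{\iota(n)}\big),\qquad \rho(\mathsf{val}_o\bar n)\equiv_E\overline{\kappa(n)}.$$

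For item 3, let $t_1,\dots,t_k$ be named.

- For $f\in\Sigma$, apply (3) and item 1.
- For $g\in\Delta$, we have $g(t_1,\dots,t_k)\equiv_E g(\rho t_1,\dots,\rho t_k)$. This is equivalent to a numeral, and so is named.
- Finally, $\mathsf{val}_s(t_1)\equiv_E\mathsf{val}_s(\rho t_1)$ is named by item 2. ∎

**Proposition 8.** *A semicomputable minimal algebra with a counter has an equational initial specification.*

*Proof.* For each sort, choose total computable functions $p_s,q_s$ such that $k\mapsto(p_s(k),q_s(k))$ lists the pairs $(m,n)$ with $\nu_s(m)=\nu_s(n)$. Apply Lemma 7 to these functions. Obtain $E$ by adding to $E_0$ the equations $\mathsf{val}_s(p_sx)=\mathsf{val}_s(q_sx)$, which are true in $A_0$.

By item 3, all closed terms are named. By item 1 and the new equations, $\mathsf{val}_s(\bar m)\equiv_E\mathsf{val}_s(\bar n)$ whenever $\nu_s(m)=\nu_s(n)$. Hence $\equiv_E$ and $\equiv_{A_0}$ coincide. ∎

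## 4 Initial specifications

In this section, we define our monoids, state the main result about them, and give the separating example.

### 4.1 The monoid of a set of forbidden words

We consider binary sequences $\xi=\cdots\xi_3\xi_2\xi_1$, infinite to the left. A word or sequence *avoids* a set $F\subseteq\{0,1\}^*$ if it has no factor in $F$. Let $L_F$ be the set of finite suffixes of sequences avoiding $F$. This set is closed under taking factors. Moreover, if $v\in L_F$, then $0v\in L_F$ or $1v\in L_F$.

**Definition 9.** Let $Q$ be a finite nonempty set, put $\Gamma:=\{0,1\}\times Q$, and let $\pi:\Gamma^*\to\{0,1\}^*$ be the letterwise projection. Let $W:=\Gamma^*\cup\{\bot\}$ be the free monoid on $\Gamma$ with a zero adjoined. The set
$$K:=\{\bot\}\cup\{w\in\Gamma^*:\pi(w)\notin L_F\}$$
is an ideal of $W$. We write $M_{F,Q}$ for the quotient that collapses $K$ to a point and identifies nothing else. Its signature consists of multiplication, the unit $\varepsilon$, the zero $\bot$ and the letters of $\Gamma$.

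We regard the elements of $W$ as closed terms in the evident way.

### 4.2 The main result

Recall that a set is *immune* if it is infinite and has no infinite c.e. subset.

**Theorem 10.** *For every c.e. set $F\subseteq\{0,1\}^*$ there is a finite set $Q$ such that $M:=M_{F,Q}$ has the following properties.*

1. *$M$ has an initial specification consisting of equations and the single conditional equation (1), for two letters $b_0,b_1\in\Gamma$.*
2. *$M$ has an equational initial specification if and only if $L_F$ is not immune.*

The proof occupies Section 5.

### 4.3 The separating example

**Example 11.** For each $e\ge0$, enumerate the $e$-th c.e. set of binary words until a word of length at least $e+6$ appears. If one does, put its prefix of length $e+6$ into $F$. The set $F$ is c.e. It has at most one word of each length, and none of length less than $6$. We show that $L_F$ is immune.

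Every infinite c.e. set contains a word with a prefix in $F$, so $L_F$ has no infinite c.e. subset.

To see that $L_F$ is infinite, let $g_n$ count the words of length $n$ avoiding $F$. We prove $g_{n+1}\ge\frac32g_n$ by induction on $n$. Consider the $2g_n$ extensions of these words by one letter on the right. An extension that does not avoid $F$ ends in a word of $F$, of some length $j$ with $6\le j\le n+1$. It is determined by $j$ and by its prefix of length $n+1-j$, which avoids $F$. By the induction hypothesis, the number of such extensions is at most
$$\sum_{j=6}^{n+1}g_{n+1-j}\ \le\ g_n\sum_{j\ge6}\left(\tfrac23\right)^{j-1}=\tfrac{32}{81}\,g_n\ \le\ \tfrac12\,g_n .$$
This proves the inequality. Thus there are words of every length avoiding $F$, and König's lemma gives a sequence avoiding $F$. All its finite suffixes belong to $L_F$.

Theorem 10 and Example 11 answer the first question of the introduction.

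**Corollary 12.** *There is a finitely generated monoid that has an initial specification with only one conditional axiom, which has only one premise, and that has no equational initial specification.*

In the language of universal algebra, an expansion of this monoid is finitely presented in a finitely axiomatised quasivariety, while no expansion of it is finitely presented in a finitely based variety.

## 5 Proof of Theorem 10

Section 5.1 defines the hidden operations on $W$. Section 5.2 proves item 1 of the theorem, and Section 5.3 proves item 2.

### 5.1 Running a machine on a word

We use a deterministic Turing machine whose cells are numbered $1,2,3,\dots$ from right to left. Cell $i$ holds a read-only bit $\xi_i$ and a work symbol, initially blank. The head starts on cell $1$ and never moves to the right of it. Each transition either halts, or writes a work symbol, changes state and moves by at most one cell.

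Since $F$ is c.e., we can choose the machine so that it halts on $\xi$ exactly when $\xi$ has a factor in $F$. At stage $k$, it enumerates $F$ for $k$ steps and looks for the resulting words in $\xi_k\cdots\xi_1$.

Let $Q$ be the set of pairs consisting of a work symbol and either a state or the mark "no head". A letter of $\Gamma$ then describes one cell. Let $b_0,b_1$ be the blank, headless letters with bits $0,1$. For a letter $b$, put $b^\circ:=b_{\pi(b)}$. Let $b^*$ be the blank letter with bit $\pi(b)$ that carries the initial state.

Let $\#$ be a boundary symbol, treated as a headless cell. Define
$$\delta:(\Gamma\cup\{\#\})\times\Gamma\times(\Gamma\cup\{\#\})\to\Gamma\cup\{\bot\}$$
as follows. If the triple $(a,b,c)$ does not contain exactly one head, then $\delta(a,b,c)=b$. If it contains exactly one head and the transition of that head halts, then $\delta(a,b,c)=\bot$. Otherwise $\delta(a,b,c)$ is the content of the middle cell after the transition. In all cases, $\delta(a,b,c)$ is $\bot$ or has the same bit as $b$.

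The hidden operations are a unary $s_a$ for each $a\in\Gamma\cup\{\#\}$, a unary $r$ and a binary $m$. Let $E_1$ consist of the laws of monoids with zero and the following equations, for all $b,c\in\Gamma$:

$$s_a(\varepsilon)=\varepsilon,\quad s_a(\bot)=\bot,\quad s_a(b)=\delta(a,b,\#),\quad s_a(bcx)=\delta(a,b,c)\,s_b(cx),$$

$$r(\varepsilon)=\varepsilon,\quad r(\bot)=\bot,\quad r(b)=b^*,\quad r(bcx)=s_\#\big(b^\circ\,r(cx)\big),$$

$$m(\varepsilon,\varepsilon)=\varepsilon,\qquad m(\varepsilon,cy)=m(bx,\varepsilon)=m(\bot,y)=m(x,\bot)=\bot,$$

$$m(bx,cy)=\begin{cases}b\,m(x,y)&\text{if }\pi(b)=\pi(c),\\ \bot&\text{otherwise.}\end{cases}$$

The operation $s_\#$ performs one transition, and $r$ runs the machine. The operation $m$ compares the bits of its two arguments.

**Lemma 13.** *These equations define operations on $W$, and the resulting algebra $W'$ is the initial model of $E_1$. Moreover:*

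1. *For a word $w$, each of $s_a(w)$ and $r(w)$ is either $\bot$ or a word with projection $\pi(w)$.*
2. *$m(v,w)=v$ if $v,w$ are words with $\pi(v)=\pi(w)$, and $m(v,w)=\bot$ otherwise.*

*Proof.* The equations define first the $s_a$, then $r$ and $m$, by recursion on the length of words. Items 1 and 2 follow by the same inductions. The equations remain true when a variable of a recursive clause takes the value $\bot$, since both sides are then $\bot$. So $W'$ is a model.

The recursions also show that an operation applied to elements of $W$ is provably equal to its value. By induction on terms, every closed term is provably equal to its value in $W'$. ∎

**Lemma 14.** *Let $w$ be a word of length $n\ge1$, and let $\xi$ be a sequence with suffix $\pi(w)$. If one of the first $n-1$ transitions on $\xi$ halts, then $r(w)=\bot$. Otherwise $r(w)$ lists the contents of cells $n,\dots,1$ after $n-1$ transitions.*

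*Proof.* The case $n=1$ is the equation $r(b)=b^*$. Assume the statement for $w$, and consider $bw$. If $r(w)=\bot$, then $r(bw)=\bot$, as required.

Otherwise the machine has made $n-1$ transitions and has visited only cells among $1,\dots,n$. Cell $n+1$ therefore still holds $b^\circ$, and $b^\circ r(w)$ lists cells $n+1,\dots,1$. The $n$-th transition affects only these cells. Applying $s_\#$ gives $\bot$ if that transition halts, and gives the new contents otherwise. ∎

### 5.2 The conditional specification

*Proof of Theorem 10, item 1.* By Lemma 13, an operation of $W'$ takes its value in $K$ as soon as one of its arguments is in $K$. Collapsing $K$ is therefore a congruence of $W'$, and the quotient $M'$ is an expansion of $M$.

Let $E$ consist of $E_1$, the conditional equation (1), and the equation
$$m(x,r(x))=x. \tag{5}$$

*The algebra $M'$ satisfies $E$.* It satisfies $E_1$ because it is a quotient of $W'$. Both (1) and (5) hold at $x=\bot$, so let $x$ be a word $w\notin K$.

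The word $\pi(w)$ is a suffix of a sequence avoiding $F$, and the machine never halts on that sequence. Hence $r(w)\ne\bot$ in $W'$, by Lemma 14 or because $w=\varepsilon$. Lemma 13 gives $m(w,r(w))=w$, which is (5).

At least one of the distinct words $b_0w$ and $b_1w$ lies outside $K$. They are thus distinct in $M'$, so the premise of (1) is false at $w$.

*Every word $w\in K$ satisfies $w\equiv_E\bot$.* Since $\pi(w)\notin L_F$, the machine halts on every sequence with suffix $\pi(w)$. Halting within $t$ transitions depends only on the bits $\xi_1,\dots,\xi_t$. By compactness, a single bound $t$ works for all these sequences.

Let $u\in\{b_0,b_1\}^{t+1}$. By Lemma 14, $r(uw)=\bot$ in $W'$. Lemma 13 and (5) then give
$$uw\equiv_E m(uw,r(uw))\equiv_E m(uw,\bot)\equiv_E\bot .$$

Now suppose that $uw\equiv_E\bot$ for all $u\in\{b_0,b_1\}^{k+1}$. For $u\in\{b_0,b_1\}^k$, we have $b_0uw\equiv_E\bot\equiv_E b_1uw$, so (1) gives $uw\equiv_E\bot$. Descending to $k=0$, we obtain $w\equiv_E\bot$.

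*Conclusion.* Two closed terms with the same value in $M'$ have values in $W'$ that are equal or both in $K$. In either case they are $\equiv_E$-equivalent. The converse holds because $M'$ satisfies $E$. ∎

### 5.3 Equational specifications

*Proof of Theorem 10, item 2.* Suppose first that $L_F$ is not immune. If it is finite, then so is $M$, and Example 3 applies.

Otherwise $L_F$ has an infinite c.e. subset, and hence an infinite decidable subset. Its preimage under $\pi$ is an infinite decidable set of words outside $K$. List this set effectively and without repetition as $w_1,w_2,\dots$. Put $N(w_i):=i$, and put $N:=0$ elsewhere. This is well defined on $M$, since no $w_i$ is identified with another element of $W$, and it is a counter. By item 1, $M$ is semicomputable, so Proposition 8 applies.

Conversely, suppose that $L_F$ is immune, and that a finite set $E^\dagger$ of *equations* is an initial specification of $M$, with expansion $M^\dagger$. Fix a word $v\notin K$.

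We can decide whether a closed term $t$ has value $v$ in $M^\dagger$. Indeed, search for $w\in W$ with $t\equiv_{E^\dagger}w$. The search succeeds, and $t$ has value $v$ exactly when $w=v$ in $W$.

For $x,y\in M^\dagger$, write $x\sim y$ if
$$C[x]=v\iff C[y]=v$$
for every term $C$ of the expanded signature with one hole and no variables. Since $M^\dagger$ is minimal, $\sim$ is a congruence. The empty context shows that $v\not\sim\bot$. By the previous paragraph, the relation $\not\sim$ is c.e. on $W$.

We claim that $\sim$ has finitely many classes. If it had infinitely many, we could compute a sequence $w_1,w_2,\dots$ in $W$ by searching each time for an element inequivalent to all the earlier ones. At most one member of this sequence lies in $K$. The others form an infinite c.e. set of words. Since $\pi$ has finite fibres, their projections form an infinite c.e. subset of $L_F$, contrary to immunity.

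Equations pass to quotients, so $M^\dagger/{\sim}$ is a finite model of $E^\dagger$ in which $v\ne\bot$. On the other hand, a word in $K$ equals $\bot$ in every model of $E^\dagger$. Therefore, for every word $v$,
$$v\notin K\iff\text{some finite model of }E^\dagger\text{ satisfies }v\ne\bot .$$

The right-hand side is a c.e. condition. Hence $L_F=\pi(W\setminus K)$ is c.e., which contradicts immunity. ∎

## 6 Final specifications

In this section, we state the answer to the second question of the introduction.

**Theorem 15.** *For a nontrivial minimal algebra $A$, the following are equivalent:*

1. *$A$ is cosemicomputable.*
2. *$A$ has a final specification.*
3. *$A$ has an equational final specification.*

The equivalence of items 1 and 2 is the theorem of [BT83]. Item 3 trivially implies item 2, and item 2 implies item 1 by Proposition 5. It remains to deduce item 3 from item 1.

## 7 Proof of Theorem 15

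Let $A$ be nontrivial, minimal and cosemicomputable. By Example 3, we may assume that some carrier $A_o$ is infinite. We first construct a counter and separating tests, and then write the equations.

### 7.1 Colourings

Fix a sort $s$ and write $\nu=\nu_s$. A *colouring* is a partial function $c$ from $\mathbb N$ to $\mathbb N$ such that $c(m)=c(n)$ whenever both are defined and $\nu(m)=\nu(n)$.

**Lemma 16.** *There are algorithms that extend a given finite nonempty colouring $c$:*

1. *to any given integer $n$, without using a new colour;*
2. *to some new integer, with any given unused colour, provided that $A_s$ is infinite.*

*Proof.* For item 1, we may assume that $c(n)$ is undefined. The integers $m$ in the domain of $c$ with $\nu(m)=\nu(n)$, if there are any, all have the same colour. Enumerating inequalities, we therefore eventually find a used colour $i$ such that $\nu(n)\ne\nu(m)$ for all $m$ whose colour is not $i$. Give $n$ the colour $i$.

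For item 2, search for $n$ such that $\nu(n)\ne\nu(m)$ for all $m$ in the domain of $c$, and give it the new colour. ∎

**Lemma 17.** *The algebra $A$ has a counter on the sort $o$. For each sort $s$, there is a map $\tau_s:\mathbb N\times A_s\to\{0,1\}$ such that:*

- *the function $\hat\tau_s(k,n):=\tau_s(k,\nu_s(n))$ is computable;*
- *for distinct $a,b\in A_s$, some $k$ satisfies $\tau_s(k,a)=0$ and $\tau_s(k,b)=1$.*

*Proof.* For the counter, start from the colouring $0\mapsto0$. Using Lemma 16, alternately colour the least uncoloured integer and introduce the least unused colour. The union is a total computable colouring onto $\mathbb N$. It factors through $\nu_o$, and the factor is a counter.

If $A_s$ is a singleton, put $\tau_s:=0$. Otherwise, list effectively all the pairs $(m_k,n_k)$ with $\nu_s(m_k)\ne\nu_s(n_k)$. Start from the colouring $m_k\mapsto0$, $n_k\mapsto1$, and extend it successively to $0,1,2,\dots$ by item 1 of Lemma 16. The resulting total colouring is computable uniformly in $k$. It factors through $\nu_s$, and the factor is $\tau_s(k,-)$. ∎

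### 7.2 The equations

Apply Lemma 7 with the counter $N$ just constructed and with $G$ the set of the functions $\hat\tau_s$. Expand $A_0$ to $A'$ by adding, for each sort $s$, the operations

$$\mathsf{test}_s(x,y):=[\tau_s(Nx,y)],\qquad \mathsf{if}_s(x,y,z):=\begin{cases}y&\text{if }Nx=0,\\ z&\text{otherwise,}\end{cases}$$

where $x$ has sort $o$ and $y,z$ have sort $s$. Let $E$ consist of $E_0$ and the following equations, all true in $A'$:

$$\mathsf{test}_s(x,\mathsf{val}_s(x'))=\hat\tau_s(x,x'), \tag{6}$$

$$\mathsf{if}_s(x,y,z)=\mathsf{if}_s(\rho x,y,z),\qquad \mathsf{if}_s(0,y,z)=y,\qquad \mathsf{if}_s(Sx,y,z)=z. \tag{7}$$

*Every closed term is named.* We argue by induction on terms. The operations of $A_0$ are covered by item 3 of Lemma 7. Let $t,u,u'$ be named terms of the appropriate sorts, with $u\equiv_E\mathsf{val}_s(\bar n)$.

By (6), $\mathsf{test}_s(t,u)\equiv_E\hat\tau_s(t,\bar n)$, which is named by items 2 and 3. By item 2, $\rho(t)$ is equivalent to a numeral. Hence (7) makes $\mathsf{if}_s(t,u,u')$ equivalent to $u$ or to $u'$, so it is named too.

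*The algebra $A'$ is final.* Let $B$ be a minimal model of $E$. Suppose that $t\equiv_B t'$ for closed terms $t,t'$ of sort $s$ that have different values in $A'$. We show that $B$ is trivial.

Write $t\equiv_E\mathsf{val}_s(\bar m)$ and $t'\equiv_E\mathsf{val}_s(\bar n)$. Then $\nu_s(m)\ne\nu_s(n)$. By Lemma 17, there is $k$ with $\hat\tau_s(k,m)=0$ and $\hat\tau_s(k,n)=1$. By (6) and item 1 of Lemma 7, the following equalities hold in $B$:
$$0=\mathsf{test}_s(\bar k,t)=\mathsf{test}_s(\bar k,t')=S(0).$$

For every sort $s'$ and all $y,z\in B_{s'}$, equations (7) now give
$$y=\mathsf{if}_{s'}(0,y,z)=\mathsf{if}_{s'}(S(0),y,z)=z.$$

Thus $B$ is trivial. Consequently ${\equiv_B}\subseteq{\equiv_{A'}}$ for every nontrivial minimal model $B$, and $E$ is an equational final specification of $A$. ∎

## Conclusion

We have compared equations and conditional equations under both semantics. Under final semantics they are equally expressive, because every infinite cosemicomputable algebra has a counter and computable separating tests. Under initial semantics a counter again makes equations sufficient, but it need not exist. A single cancellation law can then specify a monoid that no finite set of equations specifies.

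Our separating example uses the zero of the monoid in an essential way. We leave open whether the same separation occurs among groups or rings.
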